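\documentclass[11pt]{article}

\usepackage{amssymb,latexsym,amsmath}
\usepackage{theorem}

\title{\bf Dirac realizations, graphs and quasi-Poisson manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\gra}{\mathrm{graph}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Cour}[1]{[\![#1]\!]}
\newcommand{\tb}{\bar{\theta}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\quart}{\tfrac{1}{4}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theorembodyfont{\rm}
\newtheorem{example}[lemma]{Example}
\newenvironment{proof}{{\sc Proof:}}{\hspace*{\fill}$\square$\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bursztyn and Crainic identifying
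hamiltonian quasi-Poisson manifolds with Dirac realizations of the
Cartan-Dirac structure. A shear by half of the pulled-back metric turns any
such realization into the graph of a bundle map $T^*M\to TM$, whose
skew-symmetric part is the quasi-Poisson bivector. The proof uses only Cartan
calculus and the Maurer-Cartan equations.
\end{abstract}

\tableofcontents

\section{Introduction}

Two elementary facts underlie the use of Dirac structures in the study of
moment maps: a bivector field is Poisson exactly when its graph is a Dirac
structure \cite{Cou}, and Poisson maps into the dual of a Lie algebra are the
same as hamiltonian actions. When moment maps take values in a Lie group $G$,
hamiltonian spaces come in two forms. One is given by the quasi-Poisson
manifolds of \cite{AKM}. The other is given by Dirac realizations of the
Cartan-Dirac structure $L_G$, which include the quasi-hamiltonian spaces of
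\cite{AMM}, see \cite{BCWZ}. Bursztyn and Crainic proved that the two are
equivalent \cite[Thm.~3.16]{BC}. Our aim is to prove their theorem by an
argument close to the classical one for the graph of a bivector field.

The proof in \cite{BC} is a long computation with a Lie algebroid on
$T^*M\oplus\g$. Later proofs are shorter, but draw on more theory. Alekseev,
Bursztyn and Meinrenken \cite[Thm.~5.22]{ABM} trivialize $TG\oplus T^*G$ by the
double of $\g$, pull back a complement of $L_G$, and apply a formula for the
Schouten bracket of the bivector attached to a lagrangian splitting. The proof
in \cite{BC2} uses Lie quasi-bialgebroids. The one in \cite{BIS}, which builds
on \cite{BCS}, compares each side with a third notion, that of a morphism of
Manin pairs; see also \cite{IX,MT}. These last two proofs also cover
$D/G$-valued moment maps, which we do not consider.

We need none of these tools, for the following reason. Let $J:(M,L)\to (G,L_G)$
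be a Dirac realization, and let $b:TM\to T^*M$ be the pull-back by $J$ of the
bi-invariant metric. Although $L$ is in general not a graph, its image under the
shear
\[
S(X,\alpha)=(X,\alpha+\half bX)
\]
is always the graph of a map $P:T^*M\to TM$. The skew-symmetric part of $P$ is
the quasi-Poisson bivector, and its values on the pulled-back right-invariant
1-forms generate the action. The same shear removes the Cartan 3-form from the
twisted Courant bracket. So the integrability of $L$ just says that $P$ preserves
brackets, and both directions of the theorem are read off from this one condition.

The map $P=\pi^\sharp+\half\rho_M\rho_M^*$ is known in quasi-Poisson geometry.
In the work closest to ours, Li-Bland and \v{S}evera \cite[Thms.~1--3]{LS} show
that it is the anchor of a Lie algebroid on $T^*M$, whose bracket agrees with our
\eqref{eq:bracket}, and that a moment map lifts the action to 1-forms, as in our
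\eqref{eq:P} and \eqref{eq:equiv}. They also record a referee's remark that, as a
consequence of the theorem of \cite{BC}, this Lie algebroid is isomorphic to $L$.
\v{S}evera \cite{Se} studies $P$, and its inverse along leaves, as a substitute
for $\pi$. Our Lemma~\ref{lem:shear} is a version of the known link between the
Courant bracket on the graph of a metric and connections with skew torsion
\cite{Hi}; on $G$ itself, it is closely related to the trivialization in
\cite[Sec.~3]{ABM}. What we add is that the shear produces $P$ directly from the
definition of a Dirac realization, and that this yields a proof of the theorem.
No result from the works just cited is used in that proof.

The paper has three further sections. In Section~\ref{sec:def}, we recall the two
notions to be compared. In Section~\ref{sec:main}, we state the equivalence, give
two examples, and then prove it. In Section~\ref{sec:compare}, which is not
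needed for the proof, we check that the correspondence is the one of \cite{BC},
and recover its compatibility with Lie algebroids and with maps.

\smallskip

\noindent\textbf{Notation:} Our signs are those of \cite{BC}. Throughout, $G$ is
any Lie group whose Lie algebra $\g$ carries a nondegenerate $\Ad$-invariant
symmetric form $(\cdot,\cdot)$, of any signature. It identifies $\g^*$ with $\g$,
and $TG$ with $T^*G$; we write the second identification as $Y\mapsto Y^\vee$.
The right- and left-invariant vector fields of $v\in\g$ are $v_r$ and $v_l$, and
the bracket on $\g$ is fixed by $[v_r,w_r]=[v,w]_r$, so that
$[v_l,w_l]=-[v,w]_l$. A star on a linear map denotes its transpose. For a
bivector field $\pi$, we put $\pi^\sharp(\alpha)=\pi(\alpha,\cdot)$,
$\{f,g\}=\pi(df,dg)$ and $X_f=\pi^\sharp(df)$.

\section{Dirac structures, bivector fields and group-valued moment maps}
\label{sec:def}

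\subsection{Maps into a Lie group}

Fix a smooth map $J:M\to G$. Let $\theta,\tb:TM\to\g$ be the pull-backs by $J$ of
the left and right Maurer-Cartan forms, and let $a=\Ad_J$, a function on $M$ with
values in the orthogonal automorphisms of $\g$. Then
\begin{equation}\label{eq:theta}
\tb=a\theta,\qquad \theta^*=\tb^*a,\qquad b:=\theta^*\theta=\tb^*\tb .
\end{equation}
Explicitly, $\tb^*v=(v,\tb)=J^*(v_r^\vee)$ and $bX=dJ^*(dJ(X)^\vee)$. The
Maurer-Cartan equations and the derivative of the adjoint action take the form
\begin{equation}\label{eq:MC}
i_Xd\theta=[\theta(X),\theta],\qquad i_Xd\tb=-[\tb(X),\tb],\qquad
d(a^{-1}v)=[\theta,a^{-1}v],
\end{equation}
for $v\in\g$. The Cartan 3-form $\phi^G$ is normalized so that
\[
J^*\phi^G(X,Y,Z)=\half\big(\theta(X),[\theta(Y),\theta(Z)]\big).
\]
Finally, $\rho(v)=v_r-v_l$ generates the conjugation action on $G$, and
$\sigma(v)=\half(v_r+v_l)^\vee$. Note that the right Maurer-Cartan form takes
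$\rho(v)$, at the point $J(x)$, to $(1-a(x))v$.

\subsection{Dirac realizations}

A subbundle $L\subset TM\oplus T^*M$ is \textbf{lagrangian} if it has rank
$\dim M$ and $\beta(X)+\alpha(Y)=0$ for all $(X,\alpha),(Y,\beta)$ in the same
fibre of $L$. It is a \textbf{$\phi$-twisted Dirac structure} \cite{SW}, for a
closed 3-form $\phi$, if in addition its sections are closed under
\begin{equation}\label{eq:courant}
\Cour{(X,\alpha),(Y,\beta)}=
\big([X,Y],\ \Lie_X\beta-i_Yd\alpha+\phi(X,Y,\cdot)\big).
\end{equation}
We always take $\phi=-J^*\phi^G$. The \textbf{Cartan-Dirac structure} is
$L_G=\{(\rho(v),\sigma(v))\mid v\in\g\}$. For a smooth map $F$ defined on $M$, the
\textbf{forward image} of $L$ is given at each point of $M$ by
\[
F_*L=\{(dF(X),\xi)\mid (X,dF^*\xi)\in L\}.
\]

\begin{definition}
A lagrangian subbundle $L$ is an \textbf{almost realization} if
\begin{equation}\label{eq:real}
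J_*L=L_G\quad\mbox{and}\quad \ker(dJ)\cap L=0
\end{equation}
at every point of $M$. If $L$ is also a $-J^*\phi^G$-twisted Dirac structure, then
$J:(M,L)\to(G,L_G)$ is a \textbf{Dirac realization}.
\end{definition}

\subsection{Hamiltonian quasi-Poisson manifolds}

Let $\pi$ be a bivector field on $M$ and $\rho_M:M\times\g\to TM$ a bundle map.
We write $v_M=\rho_M(v)$ for $v\in\g$, and $\mu_f=\rho_M^*(df)\in C^\infty(M,\g)$,
so that $(\mu_f,v)=\Lie_{v_M}f$. Let $\sigma^\vee:T^*G\to\g$ be the adjoint of
$\sigma$, given by $\sigma^\vee(v_r^\vee)=\half(1+\Ad^{-1})v$.

\begin{definition}
The pair $(\rho_M,\pi)$ is \textbf{almost hamiltonian} if $dJ\rho_M=\rho$ and
$\pi^\sharp J^*=\rho_M\sigma^\vee$, that is, if
\begin{equation}\label{eq:moment}
\tb\rho_M=1-a\quad\mbox{and}\quad \pi^\sharp\tb^*=\half\rho_M(1+a^{-1}).
\end{equation}
It makes $M$ a \textbf{hamiltonian quasi-Poisson $\g$-manifold} with moment map
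$J$ if, in addition, $\rho_M$ is a Lie algebra action, $\pi$ is invariant, and
\begin{equation}\label{eq:qP}
\{f,\{g,h\}\}+\{g,\{h,f\}\}+\{h,\{f,g\}\}=\quart(\mu_f,[\mu_g,\mu_h])
\end{equation}
for all $f,g,h\in C^\infty(M)$.
\end{definition}

Equation \eqref{eq:qP} is the condition $[\pi,\pi]=\rho_M(\chi_G)$ of
\cite[Sec.~2.3]{BC} evaluated on $df,dg,dh$, where $\chi_G$ is the trivector dual
to $\phi^G$.

\section{Dirac realizations as graphs}\label{sec:main}

\subsection{The equivalence theorem}

To any bundle map $P:T^*M\to TM$ we attach the subbundle
\begin{equation}\label{eq:LP}
L_P=S^{-1}(\gra(P))=\{(P\alpha,\ \alpha-\half bP\alpha)\mid\alpha\in T^*M\},
\end{equation}
where $S(X,\alpha)=(X,\alpha+\half bX)$. Note that $L_P$ determines $P$.

\begin{theorem}[Bursztyn-Crainic]\label{thm:main}
Hamiltonian quasi-Poisson $\g$-manifolds correspond bijectively to Dirac
realizations of $(G,L_G)$. For each smooth map $J:M\to G$, the bijection is
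\begin{equation}\label{eq:corr}
(\rho_M,\pi)\longmapsto L_P,\qquad P=\pi^\sharp+\half\rho_M\rho_M^*,
\end{equation}
and its inverse is given by $\rho_M=P\tb^*$ and $\pi^\sharp=\half(P-P^*)$.
\end{theorem}

The theorem is the combination of a statement in linear algebra and a statement
about integrability.

\begin{proposition}\label{prop:linear}
The map \eqref{eq:corr} is a bijection from almost hamiltonian pairs to almost
realizations. Under this bijection,
\begin{equation}\label{eq:P}
P\tb^*=\rho_M\quad\mbox{and}\quad\theta P=-\rho_M^* .
\end{equation}
\end{proposition}

\begin{proposition}\label{prop:int}
An almost hamiltonian pair is a hamiltonian quasi-Poisson structure if and only
if the sections of $L_P$ are closed under \eqref{eq:courant}.
\end{proposition}

Two examples show the shape of the correspondence.

\begin{example}(\textit{The group itself})\label{ex:G}

For $M=G$ and $J$ the identity, the shear is $S_G(Y,\xi)=(Y,\xi+\half Y^\vee)$, and
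\begin{equation}\label{eq:SG}
S_G(L_G)=\{(v_r-v_l,\ v_r^\vee)\mid v\in\g\}.
\end{equation}
This is the graph of $v_r^\vee\mapsto v_r-v_l$. Its skew-symmetric part is the
bivector $\half\sum_i(e_i)_l\wedge(e^i)_r$ of \cite{AKM}, where $e_i$ and $e^i$ are
dual bases of $\g$.
\end{example}

\begin{example}(\textit{The nondegenerate case})

By \eqref{eq:corr} and \eqref{eq:P}, the image of $P$ is
$\mathrm{Im}(\pi^\sharp)+\mathrm{Im}(\rho_M)$, as observed in \cite{LS}. This
equals $TM$ exactly when $L_P$ is the graph of a 2-form $\omega$, and then
\eqref{eq:LP} says that
\[
\omega^\sharp+\half b=(\pi^\sharp+\half\rho_M\rho_M^*)^{-1},
\]
where $\omega^\sharp(X)=i_X\omega$. So in the setting of \cite[Thm.~10.3]{AKM}, one
passes from $\pi$ to $\omega$ by inverting a single bundle map.
\end{example}

\subsection{The proofs}

\noindent\textbf{Proof of Proposition \ref{prop:linear}:}
Consider the following conditions on a bundle map $P:T^*M\to TM$:
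\begin{align}
\tb P\tb^*&=1-a,\label{eq:A}\\
P+P^*&=(\theta P)^*(\theta P),\label{eq:B}\\
P+P^*&=(P\tb^*)(P\tb^*)^*.\label{eq:C}
\end{align}

\textit{Step 1: the almost realizations are the bundles $L_P$ with $P$ satisfying
\eqref{eq:A} and \eqref{eq:B}.}
Since $bX=dJ^*(dJ(X)^\vee)$, any subbundle $L$ satisfies
\begin{equation}\label{eq:nat}
J_*(S(L))=S_G(J_*L).
\end{equation}
Let $L$ be an almost realization, and suppose that $(X,0)\in S(L)$. Then
$(dJ(X),0)\in S_G(L_G)$, so $dJ(X)=0$ by \eqref{eq:SG}. Hence $bX=0$ and
$(X,0)\in L$, so $X=0$ by \eqref{eq:real}. As $S(L)$ has rank $\dim M$, it is the
graph of a smooth bundle map $P$, and $L=L_P$.

Now let $P$ be arbitrary. Then $L_P$ has rank $\dim M$, and $\ker(dJ)\cap L_P=0$
because $S$ fixes $\ker(dJ)$ pointwise. The forward image of $\gra(P)$ consists of
the pairs $(dJ(P\tb^*v),v_r^\vee)$. So, by \eqref{eq:SG} and \eqref{eq:nat}, we have
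$J_*L_P=L_G$ if and only if $dJP\tb^*=\rho$, which is \eqref{eq:A}. The elements of
$L_P$ defined by $\alpha$ and $\beta$ pair to
$\beta(P\alpha)+\alpha(P\beta)-(\theta P\alpha,\theta P\beta)$, so $L_P$ is
lagrangian if and only if \eqref{eq:B} holds.

\smallskip
\textit{Step 2: almost hamiltonian pairs correspond bijectively to maps $P$
satisfying \eqref{eq:A} and \eqref{eq:C}.}
If $\tb\rho_M=1-a$ and $P=\pi^\sharp+\half\rho_M\rho_M^*$, then
\[
P\tb^*=\pi^\sharp\tb^*+\half\rho_M(1-a^{-1}),
\]
so the second equation in \eqref{eq:moment} is equivalent to $P\tb^*=\rho_M$. Thus
an almost hamiltonian pair gives a solution of \eqref{eq:A} and \eqref{eq:C}.
Conversely, each solution comes from exactly one such pair, namely $\rho_M=P\tb^*$
and $\pi^\sharp=P-\half\rho_M\rho_M^*$, the latter being skew-symmetric by
\eqref{eq:C}.

\smallskip
\textit{Step 3: if \eqref{eq:A} holds, then \eqref{eq:B} and \eqref{eq:C} are
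equivalent.}
Put $\rho_M=P\tb^*$. Composing \eqref{eq:B} and \eqref{eq:C} on the right with
$\tb^*$, and using \eqref{eq:theta} and \eqref{eq:A}, we get respectively
\[
\rho_M+P^*\tb^*=P^*\tb^*(1-a),\qquad \rho_M+P^*\tb^*=\rho_M(1-a^{-1}).
\]
Each of these says that $\rho_M=-P^*\tb^*a=-P^*\theta^*$, that is,
$\theta P=-\rho_M^*$. In that case the right-hand sides of \eqref{eq:B} and
\eqref{eq:C} are equal. This also proves \eqref{eq:P}.
\hspace*{\fill}$\square$

\medskip

For Proposition \ref{prop:int}, we first transport the Courant bracket by $S$.

\begin{lemma}\label{lem:shear}
For all vector fields $X,Y$ and 1-forms $\alpha,\beta$ on $M$,
\[
S\Cour{S^{-1}(X,\alpha),S^{-1}(Y,\beta)}=
\Big([X,Y],\ \Lie_X\beta-i_Yd\alpha-\big(d(\theta(X)),\theta(Y)\big)\Big).
\]
\end{lemma}

\begin{proof}
Put $u=\theta(X)$ and $w=\theta(Y)$, so that $bX=(u,\theta)$ and $bY=(w,\theta)$.
Let $c$ be the 1-form $(u,[w,\theta])=([u,w],\theta)=-(w,[u,\theta])$. By
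\eqref{eq:MC},
\begin{align*}
\Lie_X(bY)&=(\Lie_Xw,\theta)+(du,w)-c,\\
i_Yd(bX)&=(\Lie_Yu,\theta)-(du,w)+c,\\
\Lie_Xw-\Lie_Yu&=\theta([X,Y])+[u,w].
\end{align*}
Therefore
\[
-\half\big(\Lie_X(bY)-i_Yd(bX)\big)=-\half b[X,Y]-(du,w)+\half c .
\]
The twisting term $-J^*\phi^G(X,Y,\cdot)=-\half c$ cancels the last summand, and
applying $S$ cancels the first.
\end{proof}

From now on, fix an almost hamiltonian pair and its map $P$. On 1-forms, define
\begin{equation}\label{eq:bracket}
[\alpha,\beta]_P=\Lie_{P\alpha}\beta-i_{P\beta}d\alpha
-\big(d(\rho_M^*\alpha),\rho_M^*\beta\big).
\end{equation}
By Lemma \ref{lem:shear} and \eqref{eq:P}, the sections of $L_P$ are closed under
\eqref{eq:courant} if and only if
\[
D(\alpha,\beta):=[P\alpha,P\beta]-P[\alpha,\beta]_P
\]
vanishes identically. The bracket \eqref{eq:bracket} is skew-symmetric, because
$\alpha(P\alpha)=\half(\rho_M^*\alpha,\rho_M^*\alpha)$, and it satisfies the Leibniz
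rule $[\alpha,f\beta]_P=f[\alpha,\beta]_P+(\Lie_{P\alpha}f)\beta$. Hence $D$ is
skew-symmetric and $C^\infty(M)$-bilinear. We will evaluate it on the 1-forms that
$P$ sends to the vector fields $v_M$ and $X_f$.

\begin{lemma}\label{lem:action}
For $v,w\in\g$ and any 1-form $\beta$,
\begin{equation}\label{eq:equiv}
[\tb^*v,\beta]_P=\Lie_{v_M}\beta,\qquad [\tb^*v,\tb^*w]_P=\tb^*[v,w].
\end{equation}
\end{lemma}

\begin{proof}
Put $Y=P\beta$. We have $P\tb^*v=v_M$, $\rho_M^*\tb^*v=v-a^{-1}v$ and
$\rho_M^*\beta=-\theta(Y)$. So, by \eqref{eq:MC},
\begin{align*}
[\tb^*v,\beta]_P-\Lie_{v_M}\beta
&=-(v,i_Yd\tb)-\big(d(a^{-1}v),\theta(Y)\big)\\
&=\big(v,[\tb(Y),\tb]\big)-\big([\tb,v],\tb(Y)\big)=0 .
\end{align*}
For the second identity, note that $v_M$ is $J$-related to $v_r-v_l$, which
preserves the metric on $G$ and satisfies $[v_r-v_l,w_r]=[v,w]_r$. Hence
$\Lie_{v_M}J^*(w_r^\vee)=J^*([v,w]_r^\vee)$.
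\end{proof}

For $f\in C^\infty(M)$, let $\widehat f=df-\half\tb^*\mu_f$. By \eqref{eq:corr} and
\eqref{eq:P}, $P\widehat f=X_f$.

\begin{lemma}\label{lem:hat}
If $\Lie_{v_M}\pi=0$ for all $v\in\g$, then
$[\widehat f,\widehat g]_P=\widehat{\{f,g\}}+\quart\tb^*[\mu_f,\mu_g]$.
\end{lemma}

\begin{proof}
Since $dg(Pdf)=\{f,g\}+\half(\mu_f,\mu_g)$, formula \eqref{eq:bracket} gives
\[
[df,dg]_P=d\{f,g\}+\half(\mu_f,d\mu_g)-\half(\mu_g,d\mu_f).
\]
For $u,w\in C^\infty(M,\g)$, the identities \eqref{eq:equiv} and the Leibniz rule give
\begin{align*}
[\tb^*u,dg]_P&=(u,d\mu_g)-\tb^*(\Lie_{Pdg}u),\\
[\tb^*u,\tb^*w]_P&=\tb^*\big([u,w]+\Lie_{\rho_M(u)}w-\Lie_{\rho_M(w)}u\big).
\end{align*}
Insert these in
\[
[\widehat f,\widehat g]_P=[df,dg]_P-\half[\tb^*\mu_f,dg]_P+\half[\tb^*\mu_g,df]_P
+\quart[\tb^*\mu_f,\tb^*\mu_g]_P .
\]
The terms $(\mu_f,d\mu_g)$ and $(\mu_g,d\mu_f)$ cancel. Using
$Pdf-\half\rho_M(\mu_f)=X_f$, and the same for $g$, we are left with
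\[
[\widehat f,\widehat g]_P=d\{f,g\}-\half\tb^*(\Lie_{X_f}\mu_g-\Lie_{X_g}\mu_f)
+\quart\tb^*[\mu_f,\mu_g].
\]
Finally, the invariance of $\pi$ says that
$\Lie_{X_f}\mu_g-\Lie_{X_g}\mu_f=\mu_{\{f,g\}}$.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:int}:}
By Lemma \ref{lem:action},
\[
D(\tb^*v,\beta)=(\Lie_{v_M}P)\beta,\qquad D(\tb^*v,\tb^*w)=[v_M,w_M]-[v,w]_M .
\]
So if $D(\tb^*v,\cdot)=0$ for all $v\in\g$, then $\rho_M$ is an action preserving $P$,
and hence preserving its skew-symmetric part $\pi$. The converse also holds,
because an action $\rho_M$ always preserves $\rho_M\rho_M^*$, the form on $\g$ being
invariant.

Thus either of the two conditions in the proposition implies that
$D(\tb^*v,\cdot)=0$ for all $v$ and that $\rho_M$ is an action preserving $\pi$, and
we may assume this. As $D$ is a skew-symmetric tensor, Lemma \ref{lem:hat} then gives
\[
D(df,dg)=D(\widehat f,\widehat g)=[X_f,X_g]-X_{\{f,g\}}-\quart\rho_M([\mu_f,\mu_g]).
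\]
Applied to a function $h$, this vector field yields the difference of the two
sides of \eqref{eq:qP}. Hence $D=0$ if and only if \eqref{eq:qP} holds.
\hspace*{\fill}$\square$

\medskip

The proof of Theorem \ref{thm:main} is now complete.

\section{Explicit formulas, Lie algebroids and maps}\label{sec:compare}

\subsection{The formulas of Bursztyn and Crainic}

In \cite{BC}, the correspondence is described using the operator
$C=1-\quart\rho_M(\tb-\theta)$ on $TM$ and the following maps on $A=T^*M\oplus\g$:
\[
r(\alpha,v)=\pi^\sharp\alpha+\rho_M(v),\qquad s(\alpha,v)=C^*\alpha+J^*\sigma(v).
\]
The bracket on sections of $A$ is skew-symmetric, obeys the Leibniz rule with
anchor $r$, and is determined by $[(0,v),(0,w)]=(0,[v,w])$ and
\[
[(0,v),(df,0)]=(d\Lie_{v_M}f,0),\qquad
[(df,0),(dg,0)]=(d\{f,g\},\quart[\mu_f,\mu_g]).
\]
Together with Theorem \ref{thm:main}, the next statement recovers
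\cite[Props.~3.19 and 3.20]{BC}.

\begin{proposition}
Let $(\rho_M,\pi)$ and $L$ correspond under Theorem \ref{thm:main}.
\begin{enumerate}
\item[(i)] The map $(r,s)$ has image $L$ and takes the bracket of $A$ to
\eqref{eq:courant}. In particular, $s$ is a $-J^*\phi^G$-IM form in the sense of
\cite{BC}.
\item[(ii)] The vector $\rho_M(v)$ is the only $V$ with $dJ(V)=\rho(v)$ and
$(V,J^*\sigma(v))\in L$. The vector $\pi^\sharp\alpha$ is the only $X$ with
$dJ(X)=-(\rho_M\sigma^\vee)^*\alpha$ and $(X,C^*\alpha)\in L$.
\end{enumerate}
\end{proposition}

\begin{proof}
Define $\Phi:A\to T^*M$ by $\Phi(\alpha,v)=\alpha+\tb^*(v-\half\rho_M^*\alpha)$. It is
onto, since $\Phi(\alpha,\half\rho_M^*\alpha)=\alpha$, and $P\Phi=r$ by \eqref{eq:P}.
From \eqref{eq:theta}, \eqref{eq:moment} and the transpose of \eqref{eq:moment},
\[
b\rho_M=\tb^*-\theta^*,\qquad b\pi^\sharp=-\half(\tb^*+\theta^*)\rho_M^* .
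\]
As $J^*\sigma=\half(\tb^*+\theta^*)$, it follows that $\Phi-\half br=s$. So
$(r,s)=S^{-1}(P\Phi,\Phi)$, which has image $L_P$.

Next, $\Phi(0,v)=\tb^*v$ and $\Phi(df,0)=\widehat f$. The tensor $\tb^*\rho_M^*$ is
invariant by \eqref{eq:equiv}, so $\Lie_{v_M}\widehat f=\widehat{\Lie_{v_M}f}$.
Lemmas \ref{lem:action} and \ref{lem:hat} now show that $\Phi$ takes the bracket of
$A$ to $[\cdot,\cdot]_P$ on generators, and hence on all sections by the Leibniz
rule. With Lemma \ref{lem:shear}, this proves (i).

In (ii), the stated conditions hold by (i) and \eqref{eq:moment}. Uniqueness
follows from $\ker(dJ)\cap L=0$.
\end{proof}

\subsection{Maps}

The correspondence is an isomorphism of categories, as in \cite[Sec.~3.5]{BC}.

\begin{proposition}
For $i=1,2$, let $(\rho_i,\pi_i)$ and $L_i$ be corresponding structures for
$J_i:M_i\to G$, and let $F:M_1\to M_2$ satisfy $J_2\circ F=J_1$. Then $F_*L_1=L_2$ if
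and only if $F$ is equivariant and $F_*\pi_1=\pi_2$.
\end{proposition}

\begin{proof}
Since $b_1=dF^*b_2\,dF$, forward image by $F$ commutes with the shears, as in
\eqref{eq:nat}. So $F_*L_1=L_2$ if and only if $dF\,P_1\,dF^*=P_2$. Composing this
equation with $\tb_2^*$ gives $dF\rho_1=\rho_2$, and its skew-symmetric part is
$F_*\pi_1=\pi_2$. Conversely, these two equations imply it by \eqref{eq:corr}.
\end{proof}

\end{document}
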